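\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\G{\mathcal G}
\def\J{\mathcal J}
\def\M{\mathcal M}
\def\P{\mathcal P}
\def\Q{\mathcal Q}
\def\T{\mathcal T}
\def\m{\mathbf m}
\def\LL{\log\log}

\title{A short proof of the Xu--Zhou theorem on product sets of arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Xu and Zhou that every finite arithmetic progression $\A\subseteq\Z$ has
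\[|\A\cdot\A|\ge \frac{|\A|^2}{(\log|\A|)^{2\theta+o(1)}},\qquad 2\theta=1-\frac{1+\LL 2}{\log 2}.\]
The proof moves a single set of integers without small prime factors into the progression, by replacing each element with one of its multiples. The only facts about primes that it uses are the estimates of Chebyshev and Mertens. We also recover the asymmetric and energy forms of the theorem, with a slightly better error term, and the companion theorem on dense subsets of progressions.
\end{abstract}

\maketitle

\section{Introduction}

Write $[N]=\{1,\dots,N\}$ and $\A\cdot\B=\{ab:a\in\A,\ b\in\B\}$. The multiplication table problem of Erd\H{o}s concerns the size of $[N]\cdot[N]$. Erd\H{o}s \cite{Erd60} found the correct power of $\log N$, and after a refinement by Tenenbaum \cite{Ten84}, Ford \cite{Ford08} showed that
\begin{equation}\label{eq:ford}
\big|[N]\cdot[N]\big|\asymp\frac{N^2}{(\log N)^{2\theta}(\LL N)^{3/2}},\qquad \theta=1-\frac{1+\LL4}{\log4}.
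\end{equation}
Elekes and Ruzsa \cite{ER} conjectured that, up to a factor $(\log N)^{o(1)}$, no arithmetic progression of $N$ integers has a smaller product set. Xu and Zhou \cite[Theorem 1.1]{XZ} proved this. The purpose of this paper is to give a much simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:AA}
Every finite arithmetic progression $\A\subseteq\Z$ with $|\A|\ge3$ satisfies
\[|\A\cdot\A|\gg\frac{|\A|^2}{(\log|\A|)^{2\theta}(\LL|\A|)^{7-4\theta}}.\]
In particular, $|\A\cdot\A|\ge|\A|^2(\log|\A|)^{-2\theta-o(1)}$.
\end{theorem}

The sharpest bound of Xu and Zhou \cite[Theorem 7.1]{XZ} has $7+o(1)$ in place of $7-4\theta=6.82\ldots$. We obtain their asymmetric version \cite[Theorem 1.2]{XZ} at the same time.

\begin{theorem}\label{thm:AB}
If $\A,\B\subseteq\Z$ are finite arithmetic progressions with $2\le|\B|\le|\A|$ and $|\A|\ge3$, then
\[|\A\cdot\B|\gg\frac{|\A||\B|}{(\log|\A|)^{\theta}(\log|\B|)^{\theta}(\LL|\A|)^{7-4\theta}}.\]
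\end{theorem}

For dense subsets of progressions, the exponent $2\theta$ must be replaced by $2\log2-1$. Pomerance and S\'ark\"ozy \cite{PS} treated subsets of $[N]$, and the general case is again due to Xu and Zhou \cite[Theorems 1.4 and 1.5]{XZ}. We include a short proof of this too, although the two theorems above do not depend on it.

\begin{theorem}\label{thm:dense}
Let $0<\delta\le1$. Suppose that each of $\A,\B\subseteq\Z$ has at least two elements and has density at least $\delta$ in some finite arithmetic progression containing it. Then
\[|\A\cdot\B|\gg_\delta\frac{|\A||\B|}{(\log|\A|)^{\log2-\frac12+o(1)}(\log|\B|)^{\log2-\frac12+o(1)}}.\]
\end{theorem}

As in \cite{XZ}, all three results come from large subsets with few multiplicative relations.

\begin{definition}[Multiplicative energy]
For a finite set $\A\subseteq\Z$, let $E_\times(\A)$ be the number of $(n_1,n_2,n_3,n_4)\in\A^4$ with $n_1n_2=n_3n_4$.
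\end{definition}

The next two statements contain \cite[Theorems 1.8 and 1.9]{XZ}.

\begin{theorem}\label{thm:energy}
Every finite arithmetic progression $\A\subseteq\Z$ with $|\A|\ge3$ has a subset $\A'$, not containing $0$, such that
\[|\A'|\gg|\A|(\log|\A|)^{-\theta}(\LL|\A|)^{2\theta-7/2}\quad\text{and}\quad E_\times(\A')\ll|\A'|^2.\]
\end{theorem}

\begin{theorem}\label{thm:energydense}
Every set $\A$ as in Theorem~\ref{thm:dense} has a subset $\A'$, not containing $0$, such that
\[|\A'|\gg_\delta|\A|\quad\text{and}\quad E_\times(\A')\ll_\delta|\A|^2(\log|\A|)^{2\log2-1+o(1)}.\]
\end{theorem}

\subsection{Proof ideas}
It is enough to consider $\P=\{a+id:0\le i<L\}$ with $\gcd(a,d)=1$ and $a\ge dL$. Xu and Zhou observed that a direct count settles the case $a\ge L\log L$, and we keep this step. In the remaining case they carry out the analysis of the multiplication table inside $\P$. This takes the Siegel--Walfisz theorem, repeated use of Shiu's theorem on multiplicative functions in progressions, their energy bound for dense sets, and a random thinning. Their sharpest bound also takes estimates for generalized Smirnov statistics.

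Our main point is that no analysis inside $\P$ is needed. Suppose that $q\in(L/2,L]$ has no prime factor up to $4\log L$. Then $q$ is coprime to $d$, so it divides a term of $\P$. The quotient is less than $4\log L$, so we get $q$ back by deleting the small prime factors of that term. This deletion respects products. Hence any set of such integers $q$ can be moved into $\P$ without increasing its energy, and $a$ and $d$ disappear from the problem. We have not seen this transfer in earlier work.

It remains to construct one large set of such integers with small energy. Here the ideas are those of Erd\H{o}s \cite{Erd60} and Ford. From \cite[Section 2]{FordShort} we take the division of the primes into blocks, the cycle lemma, and the device of counting close divisors by varying one prime in the highest block. Subsets of $[N]$ with small energy are constructed in \cite{FordExt}, and the multiplication table of integers without small prime factors is studied in \cite{FordRough}. Our version is brief because we can afford to lose a power of $\LL L$, and because the absence of small primes helps: it makes repeated prime factors rare, and it saves the factor $\LL L$ in the energy that would otherwise call for thinning.

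\subsection{Organization}
Section~\ref{sec:CS} derives the product set bounds from the energy bounds. Section~\ref{sec:transfer} contains the transfer and Section~\ref{sec:rough} the construction. Together these complete the proofs of Theorems~\ref{thm:AA}, \ref{thm:AB} and~\ref{thm:energy}. Dense subsets are treated in Section~\ref{sec:dense}, and Section~\ref{sec:remarks} discusses the power of $\LL|\A|$.

\subsection{Notations}
Both $f\ll g$ and $f=O(g)$ mean $|f|\le Cg$, where $C$ is absolute unless a subscript says otherwise, and $f\asymp g$ means $f\ll g\ll f$. The letter $p$ is reserved for primes, $\pi(x)$ counts the primes up to $x$, and $\Omega(n)$ counts the prime factors of $n$ with multiplicity. A positive integer is \emph{$w$-rough} if all its prime factors exceed $w$. We use Stirling's formula and the estimates of Chebyshev and Mertens (see \cite[Section 2.2]{MV}): for $x\ge2$ and a certain constant $c$,
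\begin{gather}
\pi(x)\asymp\pi(x)-\pi(x/2)\asymp\frac{x}{\log x},\label{eq:cheb}\\
\sum_{p\le x}\frac1p=\LL x+c+O\Big(\frac1{\log x}\Big).\label{eq:mertens}
\end{gather}

\section{Reduction to energy bounds}\label{sec:CS}

We begin with the usual application of the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:CS}
Any nonempty finite sets $\A,\B\subseteq\Z\setminus\{0\}$ satisfy
\[|\A\cdot\B|\ge\frac{|\A|^2|\B|^2}{\sqrt{E_\times(\A)E_\times(\B)}}.\]
\end{lemma}

\begin{proof}
Let $T$ count the solutions of $ab=a'b'$ with $a,a'\in\A$ and $b,b'\in\B$. Let $r_\A(s)$ count the pairs in $\A^2$ with ratio $s$, so that $\sum_s r_\A(s)^2=E_\times(\A)$. Using Cauchy--Schwarz twice,
\[\frac{|\A|^2|\B|^2}{|\A\cdot\B|}\le T=\sum_s r_\A(s)r_\B(s)\le\sqrt{E_\times(\A)E_\times(\B)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:AA}--\ref{thm:dense} assuming Theorems~\ref{thm:energy} and~\ref{thm:energydense}]
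If $|\B|=2$, then Theorem~\ref{thm:AB} follows from $|\A\cdot\B|\ge|\A|$. Otherwise take $\A'\subseteq\A$ and $\B'\subseteq\B$ from Theorem~\ref{thm:energy}. Lemma~\ref{lem:CS} gives $|\A'\cdot\B'|\gg|\A'||\B'|$, which proves Theorem~\ref{thm:AB} and its special case Theorem~\ref{thm:AA}. For Theorem~\ref{thm:dense}, apply the lemma to the subsets from Theorem~\ref{thm:energydense} instead.
\end{proof}

\section{Proof of Theorem~\ref{thm:energy}: reduction to rough integers}\label{sec:transfer}

In this section we deduce Theorem~\ref{thm:energy} from the following statement, which involves no progression. It is proved in Section~\ref{sec:rough}.

\begin{theorem}\label{thm:rough}
For every sufficiently large $L$, there is a set $\Q\subseteq(L/2,L]$ of $(4\log L)$-rough integers such that
\[|\Q|\gg L(\log L)^{-\theta}(\LL L)^{2\theta-7/2}\quad\text{and}\quad E_\times(\Q)\ll|\Q|^2.\]
\end{theorem}

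Call a progression $\P=\{a+id:0\le i<L\}$ of length $L\ge2$ \emph{normalized} if $d\ge1$, $\gcd(a,d)=1$ and $a\ge dL$. Its terms then lie in $[a,2a)$, and for every positive integer $q$,
\begin{equation}\label{eq:multiples}
|\{n\in\P:q\mid n\}|=
\begin{cases}
\lfloor L/q\rfloor\text{ or }\lceil L/q\rceil&\text{if }\gcd(q,d)=1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
We first dispose of large $a$, by the count in \cite[Lemma 3.2]{XZ}.

\begin{lemma}\label{lem:large}
If $\P$ is normalized and $a\ge L\log L$, then $E_\times(\P)\ll L^2$.
\end{lemma}

\begin{proof}
Taking $x_1=\gcd(n_1,n_3)$, we can write any solution of $n_1n_2=n_3n_4$ in $\P$ as
\begin{equation}\label{eq:param}
n_1=x_1y_1,\qquad n_2=x_2y_2,\qquad n_3=x_1y_2,\qquad n_4=x_2y_1
\end{equation}
with positive integers $x_i,y_i$. At most $2L^2$ solutions have $n_1\in\{n_3,n_4\}$, so consider the others. Now $x_1$ divides two distinct terms $n_1,n_3$. By \eqref{eq:multiples}, $x_1<L$, and each $x_1$ allows at most $(2L/x_1)^2$ pairs $(n_1,n_3)$. These choices determine $y_1=n_1/x_1\ge a/x_1$. Since $n_4$ is a multiple of $y_1$ other than $n_1$, it has at most $\lceil L/y_1\rceil-1\le Lx_1/a$ possible values, and then $n_2$ is determined. Therefore
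\[E_\times(\P)\le2L^2+\frac{4L^3}{a}\sum_{x_1<L}\frac1{x_1}\ll L^2.\qedhere\]
\end{proof}

The next lemma is the key step.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\P$ be normalized with $a<L\log L$, and let $\Q\subseteq(L/2,L]$ be any set of $(4\log L)$-rough integers. Then some $\P'\subseteq\P$ has $|\P'|=|\Q|$ and $E_\times(\P')\le E_\times(\Q)$.
\end{lemma}

\begin{proof}
Let $\rho(n)$ be the largest $(4\log L)$-rough divisor of $n$, and note that $\rho(nn')=\rho(n)\rho(n')$. Let $q\in\Q$. Since $d\le a/L<\log L$, we have $\gcd(q,d)=1$. As $q\le L$, by \eqref{eq:multiples} we may choose a multiple $n_q\in\P$ of $q$. Then
\[\frac{n_q}{q}<\frac{2a}{L/2}<4\log L,\]
so $\rho(n_q)=q$. Thus the terms $n_q$ are distinct, and applying $\rho$ to a relation $n_{q_1}n_{q_2}=n_{q_3}n_{q_4}$ gives $q_1q_2=q_3q_4$. Take $\P'=\{n_q:q\in\Q\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy} assuming Theorem~\ref{thm:rough}]
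For bounded $|\A|$, a single nonzero element will do, so let $L=\lfloor|\A|/4\rfloor$ be large. Nonzero dilations preserve size and energy. Replacing $\A$ by $-\A$ if necessary, we may therefore assume that at least $2L$ terms are nonnegative. The largest $L$ terms, divided by their greatest common divisor, then form a normalized progression $\P$. If $a\ge L\log L$, use all of $\P$ and apply Lemma~\ref{lem:large}. Otherwise apply Lemma~\ref{lem:transfer} to the set $\Q$ of Theorem~\ref{thm:rough}.
\end{proof}

\section{Proof of Theorem~\ref{thm:rough}: rough integers with small energy}\label{sec:rough}

Put $w=4\log L$, and let $k$ be the largest integer with $w^{k4^k}\le L^{1/3}$. Then
\begin{equation}\label{eq:k}
k\asymp\log w\asymp\LL L,\qquad 4^k\asymp\frac{\log L}{(\LL L)^2}.
\end{equation}
For $t\in[k]$, let $I_t$ be the set of primes in $(w^{4^{t-1}},w^{4^t}]$. By \eqref{eq:mertens} and \eqref{eq:k},
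\begin{equation}\label{eq:sigma}
\sigma_t:=\sum_{p\in I_t}\frac1p=\log4+O(1/k),
\end{equation}
and in particular $\sigma_t\ge1$. Let $\J$ be the set of tuples $(j_1,\dots,j_k)\in[k]^k$ such that
\begin{equation}\label{eq:ballot}
|\{i:j_i\le t\}|\le t\qquad\text{for all }t\in[k].
\end{equation}

We define a random integer $\m$ in two steps. First choose $(j_1,\dots,j_k)\in\J$ uniformly. Then choose primes $p_i\in I_{j_i}$ independently, giving each $p\in I_{j_i}$ probability $1/(\sigma_{j_i}p)$, and set $\m=p_1\cdots p_k$. Every value of $\m$ is $w$-rough and at most $L^{1/3}$. We need two facts: $\J$ is large, and two independent copies of $\m$ have few divisors of comparable size.

\begin{lemma}[Cycle lemma]\label{lem:cycle}
We have $|\J|\ge k^{k-1}$.
\end{lemma}

\begin{lemma}\label{lem:W}
Let $W(m,m')$ be the number of pairs of positive divisors $u\mid m$, $v\mid m'$ with $1/2<u/v<2$. If $\m'$ is an independent copy of $\m$, then $\E\,W(\m,\m')\ll1$.
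\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rough} assuming Lemmas~\ref{lem:cycle} and~\ref{lem:W}]
Let $\M$ be the set of square-free values of $\m$, and let
\[\Q=\{mr:\ m\in\M,\ r\text{ prime},\ L/2<mr\le L\}.\]
Here $r>L^{2/3}/2>L^{1/3}\ge m$. So every element of $\Q$ is $w$-rough and has only one such representation.

We first estimate $|\Q|$. As $\J$ is invariant under permutations of the coordinates, each $m\in\M$ comes from exactly $k!$ sequences $(p_1,\dots,p_k)$. Each of them has probability $1/(|\J|\sigma_{j_1}\cdots\sigma_{j_k}m)$, and $\sigma_{j_1}\cdots\sigma_{j_k}\asymp(\log4)^k$ by \eqref{eq:sigma}. Hence, by \eqref{eq:cheb}, the number of primes $r$ that go with a given $m\in\M$ is
\begin{equation}\label{eq:fibre}
\pi\Big(\frac Lm\Big)-\pi\Big(\frac L{2m}\Big)\asymp\frac{L}{m\log L}\asymp R\Pr(\m=m),\qquad\text{where } R=\frac{L}{\log L}\cdot\frac{|\J|(\log4)^k}{k!}.
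\end{equation}
Any two of the $p_i$ coincide with probability at most $1/w$, so $\Pr(\m\notin\M)\le k^2/w=o(1)$. Summing \eqref{eq:fibre} over $\M$ therefore gives $|\Q|\asymp R$. By Lemma~\ref{lem:cycle}, Stirling's formula, the identity $e\log4=4^{1-\theta}$ and \eqref{eq:k},
\[R\gg\frac{L}{\log L}\cdot\frac{(4^k)^{1-\theta}}{k^{3/2}}\asymp L(\log L)^{-\theta}(\LL L)^{2\theta-7/2}.\]

We next bound the energy. Suppose that $q_1q_2=q_3q_4$ with $q_i=m_ir_i\in\Q$. Comparing the prime factors above $L^{1/3}$, we may assume at the cost of a factor $2$ that $r_3=r_1$ and $r_4=r_2$. Write $m_1/m_3=m_4/m_2=u/v$ in lowest terms. Then $u\mid m_1$, $v\mid m_2$ and $u/v=q_1/q_3\in(1/2,2)$. The solution is determined by $q_1,q_2,u,v$, so \eqref{eq:fibre} and Lemma~\ref{lem:W} give
\[E_\times(\Q)\le2\sum_{q_1,q_2\in\Q}W(m_1,m_2)\ll R^2\,\E\,W(\m,\m')\ll|\Q|^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
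Take any tuple in $[k]^k$, and let $b_t$ be the number of its entries congruent to $t$ modulo $k$. The function $F(t)=b_1+\dots+b_t-t$ has period $k$, so it attains its maximum at some $s\in[k]$. Then $b_{s+1}+\dots+b_{s+t}\le t$ for all $t\ge1$. This says that subtracting $s$ from every entry, modulo $k$, produces an element of $\J$. Thus $k$ translates of $\J$ cover $[k]^k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
Write $\m'=p_1'\cdots p_k'$ and condition on the two tuples $(j_i),(j_i')\in\J$, so that all $2k$ primes are independent. Note that $W(\m,\m')$ is at most the number of pairs $U,V\subseteq[k]$ with
\begin{equation}\label{eq:close}
\frac12<\frac{\prod_{i\in U}p_i}{\prod_{i\in V}p_i'}<2.
\end{equation}
The pair $U=V=\emptyset$ contributes $1$. Define the \emph{level} of any other pair to be the largest of the numbers $j_i$ $(i\in U)$ and $j_i'$ $(i\in V)$. By \eqref{eq:ballot}, at most $2^t\cdot2^t=4^t$ pairs have level $t$.

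Given a pair of level $t$, select one prime in \eqref{eq:close} that is drawn from $I_t$, and condition on the other $2k-1$. Then \eqref{eq:close} confines the selected prime to an interval $(x/4,x)$. If this interval meets $I_t$, then $x>w^{4^{t-1}}$, and by \eqref{eq:cheb} the probability of \eqref{eq:close} is at most
\[\sum_{x/4<p<x}\frac1p\le\frac{4\pi(x)}{x}\ll\frac1{4^t\log w}.\]
Summing over all pairs and using \eqref{eq:k}, we conclude that
\[\E\,W(\m,\m')\ll1+\sum_{t=1}^k\frac{4^t}{4^t\log w}=1+\frac{k}{\log w}\ll1.\qedhere\]
\end{proof}

This completes the proofs of Theorems~\ref{thm:AA}, \ref{thm:AB} and~\ref{thm:energy}.

\section{Proof of Theorem~\ref{thm:energydense}}\label{sec:dense}

For dense subsets we run the transfer backwards. Almost every term of the progression has a divisor a little smaller than $L$, and we sum over these divisors instead of over the terms. The weight $2^{-\Omega(n)}$ plays the same role as the weight in \cite[Section 4]{XZ}, but it now has to be averaged only over ordinary intervals.

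\begin{proposition}\label{prop:G}
Every normalized progression $\P$ of length $L$ has a subset $\G$ with $|\G|=(1-o(1))L$ and $E_\times(\G)\le L^2(\log L)^{2\log2-1+o(1)}$, uniformly as $L\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:energydense} assuming Proposition~\ref{prop:G}]
We may assume that $L=\lfloor|\A|/4\rfloor$ is large in terms of $\delta$. Let $d>0$ be the common difference of the progression containing $\A$. The intervals $[jdL,(j+1)dL)$, $j\in\Z$, cut its residue class into progressions of length $L$, of which $O(1/\delta)$ meet $\A$. Those with $j\in\{-1,0\}$ together contain at most half of $\A$, so another one contains $\gg\delta L$ elements of $\A$. That one is a dilate of a normalized progression. Let $\A'$ be the intersection of $\A$ with the corresponding dilate of $\G$.
\end{proof}

We use the following standard mean value bound (compare \cite[Theorem 2.14]{MV}).

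\begin{lemma}\label{lem:mean}
Let $g(n)=2^{-\Omega(n)}/n$. For $x\ge1$ and $z\ge2$,
\[\sum_{x/z\le n\le x}g(n)\ll\frac{\log z}{\sqrt{\log 2x}}.\]
\end{lemma}

\begin{proof}
Let $X\ge2$, and write $\log X=\log(X/n)+\sum_{p^j\mid n,\,j\ge1}\log p$. By \eqref{eq:cheb} and \eqref{eq:mertens},
\begin{align*}
\log X\sum_{n\le X}2^{-\Omega(n)}&\le X+\sum_{m\le X}2^{-\Omega(m)}\sum_{p^j\le X/m,\ j\ge1}\log p\\
&\ll X\sum_{m\le X}g(m)\le X\prod_{p\le X}\Big(1-\frac1{2p}\Big)^{-1}\ll X\sqrt{\log X}.
\end{align*}
So the sum of $g$ over $[2^{j-1},2^j)$ is $O(j^{-1/2})$ for $j\ge1$. The integers in $[x/z,x]$ are covered by these ranges with $J-h<j\le J$, where $J\asymp\log2x$, $h\le J$ and $h\ll\log z$. The total is $\ll\sqrt J-\sqrt{J-h}\le h/\sqrt J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:G}]
By Lemma~\ref{lem:large} we may assume that $a<L\log L$, so $d<\log L$ and $\P\subseteq[L,2L\log L)$. Put $\ell=\LL L$, $K=\ell+\ell^{2/3}$ and $Z=\exp(\ell^2)$. Let $\G$ consist of the $n\in\P$ that satisfy $\Omega(n)\le K$ and have a prime factor in $(2\log L,Z]$.

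We estimate $|\G|$ by Tur\'an's variance argument. Let $\T$ be a set of primes $p\le\sqrt L$ not dividing $d$, let $\mu=\sum_{p\in\T}1/p$, and let $\omega_\T(n)$ count the primes in $\T$ dividing $n$. Expanding the square and using \eqref{eq:multiples},
\[\sum_{n\in\P}(\omega_\T(n)-\mu)^2\le L\mu+O(|\T|^2)\ll L(\mu+1).\]
If $\T$ consists of the primes in $(2\log L,Z]$, then $\mu\sim\log\ell\to\infty$, so all but $o(L)$ terms have such a prime factor. If $\T$ consists of all primes $p\le\sqrt L$ not dividing $d$, then $\mu\le\ell+O(1)$, so all but $o(L)$ terms have $\omega_\T(n)\le\ell+\frac12\ell^{2/3}$. For this second choice, since a term has at most two prime factors above $\sqrt L$,
\[\sum_{n\in\P}(\Omega(n)-\omega_\T(n))\le2L+\sum_{p^j<2a,\ j\ge2}\Big\lceil\frac L{p^j}\Big\rceil\ll L.\]
Hence all but $o(L)$ terms have $\Omega(n)\le K$, and $|\G|=(1-o(1))L$.

For each $n\in\G$ fix a prime factor $p(n)\in(2\log L,Z]$, and put $q(n)=n/p(n)\in[L/Z,L]$. Write the solutions of $n_1n_2=n_3n_4$ in $\G$ as in \eqref{eq:param}. Exchanging the $x_i$ with the $y_i$ exchanges $n_3$ and $n_4$, so at the cost of a factor $2$ we may assume that $x_1\le\sqrt{n_1}$. Also $x_2/x_1=n_4/n_1\in(1/2,2)$. For $i=1,2$, let $u_i=\gcd(x_i,q(n_i))$ and $v_i=q(n_i)/u_i$. Then $x_i$ is either $u_i$ or $p(n_i)u_i$, and so
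\begin{equation}\label{eq:ranges}
u_1,u_2\le L^{2/3},\qquad \frac{u_1}{2Z}\le u_2\le2Zu_1,\qquad \frac{L}{Zu_i}\le v_i\le\frac L{u_i}\quad(i=1,2).
\end{equation}
Given $u_i$ and $v_i$, there are at most $2L/(u_iv_i)$ choices for $n_i$ by \eqref{eq:multiples}, and then at most two for $x_i$. The solution is determined by $n_1,n_2,x_1,x_2$. Since $2^{K-\Omega(u_i)-\Omega(v_i)}\ge1$ for every solution,
\[E_\times(\G)\ll4^KL^2\sum g(u_1)g(u_2)g(v_1)g(v_2),\]
where the sum is over the ranges \eqref{eq:ranges}. By Lemma~\ref{lem:mean}, the sums over $v_1$ and $v_2$ are each $\ll\ell^2/\sqrt{\log L}$, and the sum over $u_2$ is $\ll\ell^2/\sqrt{\log2u_1}$. The same lemma on dyadic ranges gives
\[\sum_{u_1\le L}\frac{g(u_1)}{\sqrt{\log2u_1}}\ll\sum_{1\le j\le2\log L}\frac1j\ll\ell.\]
Altogether, $E_\times(\G)\ll4^KL^2\ell^7/\log L=L^2(\log L)^{2\log2-1+o(1)}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

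Xu and Zhou \cite[Conjecture 7.2]{XZ} expect that the exponent $7-4\theta$ in Theorem~\ref{thm:AA} can be lowered to $3/2$, matching \eqref{eq:ford}. We do not prove this. However, the transfer gives the exponent $3/2+1/\log2=2.94\ldots$ if Section~\ref{sec:rough} is replaced by a deeper result of Ford.

Indeed, let $w=2(\log L)^2$, and let $\mathcal R$ be the set of $w$-rough integers up to $L$. By \cite[Corollary 2 and Remark 1]{FordRough},
\[|\mathcal R\cdot\mathcal R|\gg\frac{L^2}{(\log L)^{2\theta}(\LL L)^{3/2+1/\log2}}.\]
If $\P$ is normalized with $a<L\log L$, then the proof of Lemma~\ref{lem:transfer} applies to $\Q=\mathcal R\cap(L/\log L,L]$, with $w$ in place of $4\log L$. It shows that $\Q\cdot\Q\subseteq\rho(\P\cdot\P)$, whence
\[|\P\cdot\P|\ge|\Q\cdot\Q|\ge|\mathcal R\cdot\mathcal R|-\frac{L^2}{\log L}.\]
The case $a\ge L\log L$ is covered by Lemmas~\ref{lem:CS} and~\ref{lem:large}, as before.

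\end{document}
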